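\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\rev}{\rho_{\mathrm{ev}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}
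\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\adj}{adj}

\title{\bfseries Angles of simplices whose altitudes meet a flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The angles of a simplex with concurrent altitudes were expressed by Kabluchko and Schange as one-dimensional integrals of products of normal distribution functions. We show that if the altitudes meet a flat of dimension $p-1$, then all internal and external angles are explicit, absolutely convergent integrals in at most $p$ variables. The flat may be complex and may meet altitudes at infinity. In terms of Gram matrices of the form ``diagonal plus rank $p$'', no condition on the diagonal is needed.

We also prove a converse for every simplicial cone. Among all integral formulas with one factor per facet, where the factors may be arbitrary holonomic functions with algebraically varying parameters, we determine the least number of integrations. This is done both for the Gaussian measure of the translates of the cone and for its solid angle as a function of the diagonal of the Gram matrix. In particular, the former has a one-dimensional formula if and only if the altitudes of the cone are concurrent.

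\medskip\noindent
\textbf{Keywords.} Solid angle, orthocentric simplex, altitude, orthant probability, contour integral, holonomic function, characteristic variety.

\noindent
\textbf{MSC 2020.} Primary: 52A55, 60D05; Secondary: 52B11, 62H10, 32C38.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Altitudes of simplicial cones}
From dimension three on, the altitudes of a simplex usually have no common point. One can still ask for a flat of least dimension that meets all of them; such transversals are a classical topic, see~\cite{Ger}. We shall see that this dimension governs the number of integrations needed to compute the angles.

Let $v_1,\dots,v_d$ be a basis of $\R^d$ and let $n_1,\dots,n_d$ be the dual basis. Consider the simplicial cone and the Gram matrix
\[
C=\pos(v_1,\dots,v_d)=\{x:\langle n_j,x\rangle\ge0\text{ for all }j\},
\qquad \Sigma=(\langle n_i,n_j\rangle)_{i,j=1}^d .
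\]
The plane $\lin(v_j,n_j)$ cuts the unit sphere in the $j$-th altitude of the spherical simplex $C\cap\mathbb S^{d-1}$. The complex points of this altitude are represented by the vectors
\[
u_j(D_j)=n_j-D_jv_j\quad(D_j\in\CC),\qquad u_j(\infty)=v_j .
\]
If $v_j$ and $n_j$ are parallel, the altitude is undetermined. In this case $u_j(D_j)=0$ for one value of $D_j$, and the index $j$ imposes no condition below.

\begin{definition}[Altitude rank]
For $D\in(\CC\cup\{\infty\})^d$ let $p(D)$ be the dimension of the complex span of $u_1(D_1),\dots,u_d(D_d)$. The \emph{altitude rank} of $C$ is $\rho(C)=\min_D p(D)$.
\end{definition}

Put $I=\{j:D_j=\infty\}$ and let $J$ be its complement. We write $\Sigma_{TT'}$ for submatrices and $D_T=\diag(D_j:j\in T)$. Taking coordinates in the basis $v_1,\dots,v_d$ gives
\begin{equation}\label{eq:p}
p(D)=|I|+\rank(\Sigma_{JJ}-D_J).
\end{equation}
Since the altitude planes are real, $\rho(C)\le1$ holds exactly if the altitudes have a common real point.

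\subsection{Solid angles and earlier work}
Let $\eta$ be a centered Gaussian vector with covariance matrix $\Sigma$, and put
\[
\Psi_C(t)=\PP[\eta_1\ge t_1,\dots,\eta_d\ge t_d],\qquad t\in\R^d .
\]
This is the standard Gaussian measure of $C+\sum_jt_jv_j$, so the solid angle of $C$ is $\alpha(C)=\Psi_C(0)$. Throughout, $\Phi$ is the standard normal distribution function, continued to an entire function.

If $\Sigma$ is the sum of a positive diagonal matrix and a positive semidefinite matrix of rank $p$, conditioning writes $\Psi_C$ as a $p$-fold integral of a product of $\Phi$'s~\cite{CD,Mar}. Imaginary arguments of $\Phi$ occur in the formulas for regular simplices~\cite{Rog,VS,KZ}. Similar decompositions have been used for multivariate gamma distributions~\cite{Roy}.

Kabluchko and Schange~\cite[Theorem 1.5]{KS} treated the orthocentric case
\begin{equation}\label{eq:ortho}
\Sigma_{ij}=\varepsilon_i\varepsilon_j\Big(\frac1{\lambda_0}+\frac{\delta_{ij}}{\lambda_i}\Big),\qquad\varepsilon_j\in\{\pm1\}.
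\end{equation}
They gave one single-integral formula for $\lambda_1,\dots,\lambda_d>0$ and another for the case that one of these numbers is negative. From these, and from their limits, they obtained the angles of acute, obtuse and rectangular orthocentric simplices. Related formulas in constant curvature are in~\cite{KS2,KS3}.

The closest result in higher rank is due to Schange~\cite[Theorem 1.1]{Sch}. He expresses $\alpha(C)$ as a $p$-fold integral when $\Sigma^{-1}$, or equivalently $\Sigma$, is a \emph{positive} diagonal matrix plus a real symmetric matrix of rank $p$. Positivity is a real restriction. It excludes the obtuse and rectangular formulas just mentioned, and for every $p$ there are cones of altitude rank $p$ for which it forces $2p$ integrations (Example~\ref{ex:gap}). We remove this restriction, and then show that the resulting number of integrations is optimal.

\subsection{An explicit formula for every cone}
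For a complex symmetric $n\times n$ matrix $K$ with $\Re K$ positive definite, written $\Re K>0$, let
\[
\varphi_K(z)=(2\pi)^{-n/2}(\det K)^{-1/2}\e^{-z^\top K^{-1}z/2},\qquad z\in\CC^n,
\]
where the root is continued from real $K$. Square roots of numbers are principal. Integrations over empty index sets are omitted, and $\varphi_K=1$ if $n=0$.

Fix any $D\in(\CC\cup\{\infty\})^d$ and split $J$ into $N=\{j\in J:\Re D_j\le0\}$ and $P=\{j\in J:\Re D_j>0\}$. The matrix $M=\Sigma_{NN}-D_N$ satisfies $\Re M>0$, so it is invertible. Every complex symmetric matrix of rank $m$ equals $VV^\top$ for some $V$ with $m$ columns. By~\eqref{eq:p}, we may therefore write
\begin{equation}\label{eq:V}
\Sigma_{PP}-D_P-\Sigma_{PN}M^{-1}\Sigma_{NP}=VV^\top,\qquad V\in\CC^{P\times m},\qquad |I|+|N|+m=p(D).
\end{equation}
The integration variables will be $w\in\CC^I$, $z\in\CC^N$ and $y\in\CC^m$.

Each $z_j$ runs over at most three half-lines. For $j\in N$ with $D_j\ne0$ put $\sigma_j=\sqrt{-D_j}$ and
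\begin{equation}\label{eq:nu}
\int f\dd\nu_{D_j,t_j}=\int_0^\infty f(x)\dd x+iD_j\int_{\R}f(iD_j\xi)\Big(\Phi\Big(\sigma_j\xi-\frac{it_j}{\sigma_j}\Big)-\ind_{\{\xi>0\}}\Big)\dd\xi .
\end{equation}
For $D_j=0$ put $\int f\dd\nu_{0,t_j}=\int_{t_j}^\infty f(x)\dd x$.

The variable $y$ runs over a real affine subspace of $\CC^m$. For $b\in\CC^P$ consider the real quadratic polynomial
\[
h_b(y)=\Re(y^\top y)-\sum_{j\in P}\frac{(\Im(b+Vy)_j)^2}{\Re D_j},\qquad y\in\CC^m\cong\R^{2m}.
\]
By Lemma~\ref{lem:inner}, the form $h_0$ has signature $(m,m)$, so $h_b$ has a unique critical point $y_b$. Choose a real $m$-dimensional subspace $\Gamma_0$ on which $h_0$ is positive definite, orient it so that $\int_{\Gamma_0}\varphi_{\Id}(y)\dd y=1$, and put $\Gamma(b)=y_b+\Gamma_0$.

\begin{theorem}[Explicit formula]\label{thm:formula}
Let $C$ be any simplicial cone and $D\in(\CC\cup\{\infty\})^d$. Write $b=\Sigma_{PI}w+\Sigma_{PN}M^{-1}(z-\Sigma_{NI}w)$. Then, for all $t\in\R^d$,
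\begin{multline}\label{eq:main}
\Psi_C(t)=\int_{(1+i\R)^I}\int\int_{\Gamma(b)}
\e^{w^\top\Sigma_{II}w/2}\,\varphi_M(z-\Sigma_{NI}w)\,\varphi_{\Id}(y)
\prod_{j\in P}\Phi\bigg(\frac{(b+Vy)_j-t_j}{\sqrt{D_j}}\bigg)\\
\times\dd y\ \prod_{j\in N}\nu_{D_j,t_j}(\mathrm dz_j)\ \prod_{j\in I}\frac{\e^{-t_jw_j}\dd w_j}{2\pi i\,w_j}.
\end{multline}
This $p(D)$-fold integral converges absolutely, and the integral of the absolute value is at most $c\,\e^{c\|t\|^2}$ with $c$ independent of $t$. In particular, $\alpha(C)$ is an explicit $\rho(C)$-fold integral.
\end{theorem}

The formulas of~\cite{KS} and~\cite{Sch} are special cases; see Section~\ref{sec:examples}. The three half-lines in~\eqref{eq:nu} are modelled on the contour used in~\cite{KS} for the obtuse case.

\subsection{Angles of simplices}
Let $S=[x_0,\dots,x_d]\subseteq\R^d$ be a $d$-dimensional simplex and let $n_j$ be the gradient of its $j$-th barycentric coordinate. In complex projective space, the $j$-th altitude consists of the points $x_j-h_jn_j$, $h_j\in\CC\cup\{\infty\}$. The internal angle $\beta(F,S)$ and the external angle $\gamma(F,S)$ at a face $F$ are the solid angles of the tangent cone and of the normal cone.

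\begin{theorem}[Angles of simplices]\label{thm:simplex}
Suppose that the points $x_j-h_jn_j$, $0\le j\le d$, lie in a complex projective flat of dimension $p-1$. Let $F=[x_0,\dots,x_k]$ with $k<d$, and let $v_j$, $j>k$, be the component of $x_j-x_0$ orthogonal to $F$. Then the right-hand side of~\eqref{eq:main} at $t=0$ equals
\begin{itemize}
\item[(i)] $\beta(F,S)$ if $\Sigma=(\langle n_i,n_j\rangle)_{i,j>k}$ and $D_j=1/h_j$;
\item[(ii)] $\gamma(F,S)$ if $\Sigma=(\langle v_i,v_j\rangle)_{i,j>k}$ and $D_j=h_j$.
\end{itemize}
In both cases there are at most $p$ integration variables.
\end{theorem}

Orthocentric simplices of all three types form the case $p=1$.

\subsection{The least number of integrations}
The integrand in~\eqref{eq:main} has one factor for each facet, and $t_j$ enters only the $j$-th factor. The angle formulas of~\cite{KS} have the same structure with respect to $\lambda_1,\dots,\lambda_d$. To describe the latter dependence for a general cone, put
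\[
A_C(s)=\int_{[0,\infty)^d}\varphi_{\Sigma+\diag s}(x)\dd x,\qquad s\in\mathcal D=\{s\in\R^d:\Sigma+\diag s>0\}.
\]
Thus $A_C(s)$ is the solid angle of the cone whose facet normals have Gram matrix $\Sigma+\diag s$. By~\eqref{eq:p}, all these cones have the same altitude rank. In the case~\eqref{eq:ortho}, varying $s$ means varying $\lambda_1,\dots,\lambda_d$.

We ask whether other contours, weights or special functions could save integrations.

\begin{definition}[Product formulas]\label{def:product}
Let $\Omega\subseteq\R^d$ be a box, that is, a product of non-empty open intervals. A \emph{product formula of dimension $p$} for $f$ on $\Omega$ is an identity
\[
f(x)=\int_Ya(y)\prod_{j=1}^d\psi_j(x_j,y)\,\mu(\mathrm dy),\qquad x\in\Omega,
\]
with a $\sigma$-finite measure $\mu$ and measurable complex functions $a,\psi_j$, such that:
\begin{itemize}
\item[(P1)] the integrand is integrable over $\Omega'\times Y$ for every compact $\Omega'\subseteq\Omega$;
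\item[(P2)] for some fixed $n$, each $\psi_j(\cdot,y)$ is locally integrable and is annihilated, as a distribution, by a non-zero operator $\sum_{k+l\le n}c_{jkl}(y)\,x_j^k\partial_j^{\,l}$;
\item[(P3)] the vectors $c(y)=(c_{jkl}(y))$, $y\in Y$, lie in a complex algebraic set of dimension at most $p$.
\end{itemize}
\end{definition}

Condition (P2) allows $\Phi$, exponentials and indicators of intervals, as well as Bessel and hypergeometric functions. Condition (P3) holds for a $p$-fold integral or series in which the coefficients of the differential equations depend algebraically on the $p$ variables. Some such condition is necessary, since every power series is a countable sum of products. The weight $a$ is subject only to (P1). Finite linear combinations of product formulas of dimension $p$ are again of this kind.

Join two indices $i\ne j$ by an edge if $\Sigma_{ij}\ne0$. We call $C$ \emph{indecomposable} if this graph is connected. A set $T\subseteq\{1,\dots,d\}$ is \emph{even} if every component of the graph induced on $T$ has an even number of vertices. Let $C_T$ be the cone in $\lin(n_j:j\in T)$ with inner normals $n_j$, $j\in T$, and put
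\[
\rev(C)=\max\{\rho(C_T):T\text{ even}\},\qquad \rho(C_\varnothing)=0 .
\]
For indecomposable $C$ we have $\rev(C)=\rho(C)$ if $d$ is even, and $\rho(C)-1\le\rev(C)\le\rho(C)$ if $d$ is odd; see Section~\ref{sec:rank}.

\begin{theorem}[Optimality]\label{thm:optimal}
Let $C$ be any simplicial cone.
\begin{itemize}
\item[(i)] The function $\Psi_C$ has a product formula of dimension $\rho(C)$ on $\R^d$. It has no product formula of smaller dimension on any box.
\item[(ii)] The solid angle $A_C$ has a product formula of dimension $\rev(C)$ on $(0,\varepsilon)^d$ for some $\varepsilon>0$. It has no product formula of smaller dimension on any box in $\mathcal D$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(a)] $\Psi_C$ has a one-dimensional product formula if and only if the altitudes of $C$ are concurrent. If $d$ is even and $C$ is indecomposable, the same holds for $A_C$.
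\item[(b)] Let $\ell(d)=d-\lfloor(\sqrt{8d+1}-1)/2\rfloor$. The least dimensions of product formulas for $\Psi_C$ and $A_C$ are at most $\ell(d)$ and $\ell(2\lfloor d/2\rfloor)$, respectively. Equality holds for all $\Sigma$ outside a proper algebraic set.
\end{itemize}
\end{corollary}

The lower bounds concern product formulas only. They do not apply to Schl\"afli's iterated integrals or to dissections into orthoschemes, where one factor may depend on the parameters of several facets.

Theorem~\ref{thm:formula} is proved in Section~\ref{sec:formula} and Theorem~\ref{thm:optimal} in Section~\ref{sec:optimal}. Section~\ref{sec:rank} deduces Theorem~\ref{thm:simplex} and Corollary~\ref{cor} from them.

\section{Facts from analysis and algebra}

\subsection{Complex Gaussian functions}
\begin{lemma}\label{lem:ineq}
Let $K$ be complex symmetric with $\Re K>0$. Then $K$ is invertible and
\[
\Re(\zeta^\top K^{-1}\zeta)\ge-(\Im\zeta)^\top(\Re K)^{-1}\Im\zeta,\qquad\zeta\in\CC^n .
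\]
For each given $\Im\zeta$, equality holds for exactly one $\zeta$. In particular, $\Re(K^{-1})>0$.
\end{lemma}
\begin{proof}
Invertibility follows from $\Re(\bar k^\top Kk)>0$ for $k\neq0$. Write $K=K_1+iK_2$ and $\zeta=K(a+ib)$ with real $K_1,K_2,a,b$. The difference of the two sides is $a^\top(K_1+K_2K_1^{-1}K_2)a$. It vanishes only for $a=0$, and then $\Im\zeta=K_1b$.
\end{proof}

A Schur complement of $K$ is the inverse of a principal submatrix of $K^{-1}$, so its real part is positive definite too. The following identities are standard for real parameters and extend by the identity theorem. Here $b,k$ are complex, $\Re q>0$, and $T,T'$ partition the index set:
\begin{gather}
\int_{\R^n}\varphi_K(x-b)\e^{k^\top x}\dd x=\e^{k^\top b+k^\top Kk/2},
\qquad\int_t^\infty\varphi_q(x-b)\dd x=\Phi\Big(\frac{b-t}{\sqrt q}\Big),\label{eq:gauss}\\
\varphi_K(z)=\varphi_{K_{TT}}(z_T)\,\varphi_{K_{T'T'}-K_{T'T}K_{TT}^{-1}K_{TT'}}\big(z_{T'}-K_{T'T}K_{TT}^{-1}z_T\big).\label{eq:factor}
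\end{gather}
From $\Phi(u)=\int_0^\infty\varphi_1(x-u)\dd x$ and $\Phi(u)+\Phi(-u)=1$ we get
\begin{equation}\label{eq:Phi}
|\Phi(u)|\le|\e^{-u^2/2}|\quad\text{if }\Re u\le0,\qquad|\Phi(u)|\le1+|\e^{-u^2/2}|\quad\text{for all }u\in\CC.
\end{equation}

\subsection{Characteristic varieties}\label{sec:weyl}
Let $\cW$ be the algebra of linear differential operators with polynomial coefficients in $x_1,\dots,x_d$. Fix $\theta\in\{0,1\}$ and filter $\cW$ by $\deg x_j=\theta$, $\deg\partial_j=1$. The graded ring is $\CC[x,\xi]$, and $\sym_\theta Q$ denotes the principal symbol of $Q\in\cW$.

A filtration of a finitely generated left $\cW$-module $\mathcal M$ is \emph{good} if its graded module is finitely generated. The support $\Ch(\mathcal M)\subseteq\CC^{2d}$ of this graded module does not depend on the good filtration. For every submodule $\mathcal M'$ one has $\Ch(\mathcal M)=\Ch(\mathcal M')\cup\Ch(\mathcal M/\mathcal M')$. For a cyclic module, $\Ch(\cW g)$ is the common zero set of the symbols of all $Q$ with $Qg=0$. See~\cite[Appendix D]{HTT}.

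\section{The altitude rank}\label{sec:rank}

\subsection{Tangent and normal cones}
\begin{lemma}\label{lem:mono}
For every $T$ we have $\rho(C_T)\le\rho(C)\le\rho(C_T)+d-|T|$. If $T\cap T'=\varnothing$, then $\rho(C)\ge\rank\Sigma_{TT'}$.
\end{lemma}
\begin{proof}
The orthogonal projection onto $\lin(n_j:j\in T)$ fixes these $n_j$ and maps the $v_j$, $j\in T$, to their dual basis. This gives the first inequality. For the second, take $D_j=\infty$ for $j\notin T$ in~\eqref{eq:p}. Finally, deleting at most $|I|$ rows and columns in total turns $\Sigma_{TT'}$ into a submatrix of $\Sigma_{JJ}-D_J$. Hence $\rank\Sigma_{TT'}\le p(D)$.
\end{proof}

A connected graph has a vertex whose removal leaves it connected. Together with the lemma, this gives the relations between $\rev$ and $\rho$ stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
Let $\Pi$ be the projection onto the orthogonal complement of $\lin(F-x_0)$. The families $(n_j)_{j>k}$ and $(v_j)_{j>k}$ are dual bases of this complement. The pointed part of the tangent cone is $\pos(v_j:j>k)$, and the normal cone is $-\pos(n_j:j>k)$. So both formulas follow from Theorem~\ref{thm:formula}, and it remains to count variables.

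The given points have homogeneous coordinates $(x_j-h_jn_j,1)$, or $(n_j,0)$ if $h_j=\infty$. These vectors span at most $p$ dimensions. For $j>k$, the linear map $(x,\lambda)\mapsto\Pi(x-\lambda x_0)$ sends them to $v_j-h_jn_j$, respectively $n_j$. The image is $u_j(h_j)$ for the cone $\pos(n_j:j>k)$, and a non-zero multiple of $u_j(1/h_j)$ for $\pos(v_j:j>k)$. Thus $p(D)\le p$ in both cases.
\end{proof}

\subsection{Generic cones and an example}
The number $\ell(d)$ is Ledermann's bound from factor analysis~\cite{Led}.

\begin{proposition}\label{prop:generic}
Always $\rho(C)\le\ell(d)$, with equality for $\Sigma$ outside a proper algebraic set.
\end{proposition}
\begin{proof}
Write $\ell=\ell(d)=d-k$, so that $k$ is the largest integer with $\binom{k+1}2\le d$. The condition $\rho(C)\le\ell$ says that
\[
\rank(\Sigma\diag a-\diag b)\le\ell\qquad\text{for some }((a_j:b_j))_j\in(\CC\mathrm P^1)^d.
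\]
Since $(\CC\mathrm P^1)^d$ is projective, this is a Zariski closed condition on $\Sigma$. It holds for all sums of a positive diagonal matrix and $UU^\top$ with $U\in\R^{d\times\ell}$. By~\cite[Theorem 2]{DSS}, these sums form a set of codimension $\max\{\binom{d-\ell}2-\ell,0\}=0$. So the condition holds for all $\Sigma$.

If $\rho(C)<\ell$, then some $\Sigma_{JJ}-D_J$ has corank at least $k+1$ by~\eqref{eq:p}. Such symmetric matrices have codimension $\binom{k+2}2>d$, whereas $D_J$ has at most $d$ parameters. Hence $\Sigma$ lies in a proper algebraic set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (a) is immediate from Theorem~\ref{thm:optimal}. For (b), combine that theorem with Proposition~\ref{prop:generic}, applied to $C$ and to the $C_T$ with $|T|=2\lfloor d/2\rfloor$. Every even set lies in such a $T$, so Lemma~\ref{lem:mono} gives the upper bound. If $\Sigma$ has no zero entry, every such $T$ is even.
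\end{proof}

\begin{example}[Positive diagonals can double the rank]\label{ex:gap}
Let $d\ge4p$, and let any $p$ rows of $U\in\R^{d\times p}$ be linearly independent. Put $D_j=-\varepsilon$ for $j\le p$ and $D_j=1$ for $j>p$. The matrix $\Sigma=\diag D+UU^\top$ is positive definite for $\varepsilon=0$, hence for small $\varepsilon>0$. By~\eqref{eq:p} and Lemma~\ref{lem:mono}, $\rho(C)=p$.

Let $D'$ have positive entries and put $T=\{j:D_j\ne D_j'\}\supseteq\{1,\dots,p\}$. If $|T|\le d-p$, the rows outside $T$ of the equation $(\Sigma-\diag D')x=0$ give $U^\top x=0$, and the other rows then give $x_T=0$. So $\Sigma-\diag D'$ has rank $|T|+p\ge2p$. If $|T|>d-p$, its rank is at least $|T|-p\ge2p$. Thus the formula of~\cite{Sch} needs $2p$ variables for this cone, whereas~\eqref{eq:main} needs $p$.
\end{example}

\section{Proof of the explicit formula}\label{sec:formula}
In this section $c$ denotes constants that may depend on $\Sigma$, $D$ and the choices of $V$ and $\Gamma_0$.

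\subsection{The coordinates with \texorpdfstring{$\Re D_j>0$}{Re D > 0}}
Put $K=D_P+VV^\top$. By~\eqref{eq:V}, this is a Schur complement of $\Sigma_{JJ}-(D_N\oplus0)$, so $\Re K>0$.

\begin{lemma}\label{lem:inner}
The form $h_0$ has signature $(m,m)$, and $\Gamma_0$ can be oriented as required. For all $b\in\CC^P$ and $t\in\R^P$,
\begin{equation}\label{eq:inner}
\int_{\{x\ge t\}}\varphi_K(x-b)\dd x=\int_{\Gamma(b)}\varphi_{\Id}(y)\prod_{j\in P}\Phi\bigg(\frac{(b+Vy)_j-t_j}{\sqrt{D_j}}\bigg)\dd y .
\end{equation}
The integral of the absolute value on the right is at most $c\int_{\R^P}|\varphi_K(x-b)|\dd x$.
\end{lemma}
\begin{proof}
For $x\in\R^P$ and $y\in\CC^m$ let
\[
H_b(x,y)=\Re\big[y^\top y+(x-b-Vy)^\top D_P^{-1}(x-b-Vy)\big].
\]
The matrix $\Lambda=\Id+V^\top D_P^{-1}V$ has determinant $\det K/\det D_P\ne0$. Completing the square in $y$, or else in $x$ with the help of Lemma~\ref{lem:ineq}, gives
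\begin{align}
H_b(x,y)&=\Re\big[(x-b)^\top K^{-1}(x-b)\big]+\Re\big[(y-\hat y)^\top\Lambda(y-\hat y)\big]\label{eq:H1}\\
&=h_b(y)+(x-\hat x)^\top\Re(D_P^{-1})(x-\hat x),\label{eq:H2}
\end{align}
where $\hat y$ is an affine function of $x$ and $\hat x\in\R^P$ is a real affine function of $y$. The real part of a non-degenerate complex quadratic form on $\CC^m$ has signature $(m,m)$. By~\eqref{eq:H1}, $H_0$ has signature $(|P|+m,m)$. By~\eqref{eq:H2} and Sylvester's law of inertia, $h_0$ has signature $(m,m)$.

Computing the unique critical value of $H_b$ from both expressions yields
\[
h_b(y_b)=\min_{x\in\R^P}\Re\big[(x-b)^\top K^{-1}(x-b)\big].
\]
Moreover, $h_b(y_b+y')=h_b(y_b)+h_0(y')$. Hence~\eqref{eq:H2} gives
\begin{equation}\label{eq:joint}
\int_{\Gamma(b)}\int_{\R^P}|\varphi_{\Id}(y)\varphi_{D_P}(x-b-Vy)|\dd x\,|\mathrm dy|
=c'\e^{-h_b(y_b)/2}=c\int_{\R^P}|\varphi_K(x-b)|\dd x,
\end{equation}
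with finite constants independent of $b$.

Write $\Gamma_0=G\R^m$ with $G\in\CC^{m\times m}$. Since $\Re(y^\top y)\ge h_0(y)$, we have $\Re(G^\top G)>0$. So $G$ is invertible and $\varphi_{\Id}(Gr)\det G=\pm\varphi_{(G^\top G)^{-1}}(r)$. The required orientation is the one with the plus sign. Then~\eqref{eq:gauss} shows that $\int_{\Gamma(b)}\varphi_{\Id}(y)\e^{a^\top y}\dd y=\e^{a^\top a/2}$ for all $a\in\CC^m$.

By~\eqref{eq:joint} and Fubini's theorem, the function $x\mapsto\int_{\Gamma(b)}\varphi_{\Id}(y)\varphi_{D_P}(x-b-Vy)\dd y$ has Fourier transform
\[
\e^{ik^\top b-k^\top D_Pk/2}\int_{\Gamma(b)}\varphi_{\Id}(y)\e^{ik^\top Vy}\dd y=\e^{ik^\top b-k^\top Kk/2}.
\]
It therefore equals $\varphi_K(x-b)$ almost everywhere. Integrating over $\{x\ge t\}$ gives~\eqref{eq:inner}, and~\eqref{eq:joint} gives the bound.
\end{proof}

\subsection{The coordinates with \texorpdfstring{$\Re D_j\le0$}{Re D <= 0}}
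In the next lemma, $D$ is a single number.

\begin{lemma}\label{lem:tripod}
Let $D\ne0$, $\Re D\le0$, $\sigma=\sqrt{-D}$ and $u=\sigma\xi-it/\sigma$, where $\xi,t\in\R$.
\begin{itemize}
\item[(a)] We have $|\Phi(u)-\ind_{\{\xi>0\}}|\le2\exp(\xi^2\Re D/2+ct^2)$.
\item[(b)] If $\Re(q+D)>0$ and $b\in\CC$, then $\int\varphi_q(z-b)\,\nu_{D,t}(\mathrm dz)=\int_t^\infty\varphi_{q+D}(x-b)\dd x$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Proof of (a).} The expression inside the modulus is $\Phi(u)$ for $\xi\le0$ and $-\Phi(-u)$ for $\xi>0$. Also, $\Re(u^2)=-\xi^2\Re D+t^2\Re(1/D)$. Since $\Re\sigma>0$, there is $c_0$ such that $\Re u$ has the sign of $\xi$ whenever $|\xi|>c_0|t|$. In this range use the first bound in~\eqref{eq:Phi}, and for $|\xi|\le c_0|t|$ use the second.

\emph{Proof of (b).} Put $\kappa=-D-D^2/q=\sigma^2(q+D)/q$. We claim that $\Re\kappa>0$. If $\Re D<0$, Lemma~\ref{lem:ineq} with $\zeta=iD$ gives $\Re\kappa\ge|\Re D|-|\Re D|^2/\Re q>0$, because $\Re q>|\Re D|$. If $\Re D=0$, then $\Re\kappa=|D|^2\Re(1/q)>0$.

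Let $R(b,t)$ be the left-hand side in (b). By (a), its $\xi$-integrand is bounded by $\exp(-\xi^2\Re\kappa/2+O(1+|\xi|))$, locally uniformly in $(b,t)$. The same is true of the derivatives in $b$ and $t$. So we may differentiate under the integral and integrate by parts. In $\partial_bR$, the first integral in~\eqref{eq:nu} contributes $\varphi_q(b)$, and the jump at $\xi=0$ contributes $-\varphi_q(b)$. We obtain
\[
\partial_bR=-\partial_tR=\sigma\int_\R\varphi_q(iD\xi-b)\,\varphi_1(u)\dd\xi .
\]
With $z=iD\xi$ we have $u^2=(z-t)^2/D$, and
\[
\frac{(z-b)^2}q+\frac{(z-t)^2}D=\frac{(b-t)^2}{q+D}+\kappa(\xi-\xi_0)^2
\]
for some $\xi_0\in\CC$. Therefore
\[
\partial_bR=-\partial_tR=\sigma(2\pi q)^{-1/2}\kappa^{-1/2}\e^{-(b-t)^2/(2(q+D))}=\pm\varphi_{q+D}(b-t).
\]
The sign is continuous on the connected set of admissible pairs $(D,q+D)$ and is positive for real pairs. Finally, $R(0,0)=1/2$, since the $\xi$-integrand is then odd. Hence $R(b,t)=\Phi((b-t)/\sqrt{q+D})$, which is the claim by~\eqref{eq:gauss}.
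\end{proof}

\subsection{The general case}
\begin{proof}[Proof of Theorem~\ref{thm:formula}]
For $L\subseteq N$ put $K_L=\Sigma_{JJ}-(D_L\oplus0)$ and
\[
G_L(w,z)=\e^{w^\top\Sigma_{II}w/2}\varphi_{K_L}(z-\Sigma_{JI}w),\qquad w\in(1+i\R)^I,\ z\in\CC^J .
\]

\underline{Step 1:} We show that
\begin{equation}\label{eq:outer}
\int|G_L(w,z)|\,|\mathrm dw|\prod_{j\in L}|\nu_{D_j,t_j}|(\mathrm dz_j)\prod_{j\in J\setminus L}\mathrm dz_j\le c\,\e^{c\|t\|^2}.
\end{equation}
Here $z_j$ runs over $\R$ for $j\notin L$, and absolute values are taken in each term of~\eqref{eq:nu} separately.

The integral splits into finitely many pieces. In each piece, every $z_j$ is either a real variable, in which case we put $\xi_j=0$, or it equals $iD_j\xi_j$ with $j\in L$ and $D_j\ne0$. Write $w_j=1+i\omega_j$ and $E=-\Re(D_L\oplus0)\ge0$. By Lemma~\ref{lem:tripod}(a), the integrand is at most $c\,\e^{c\|t\|^2}\exp(-\mathfrak q/2+\mathfrak l)$. Here $\mathfrak l$ is a linear form independent of $t$, and
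\[
\mathfrak q=\omega^\top\Sigma_{II}\omega+\xi^\top E\xi+\Re(\zeta^\top K_L^{-1}\zeta),\qquad\zeta=z-i\Sigma_{JI}\omega .
\]
It suffices to prove that $\mathfrak q$ is positive definite. We have $\Im\zeta=-(E\xi+\Sigma_{JI}\omega)$ and $\Re K_L=\Sigma_{JJ}+E$. So Lemma~\ref{lem:ineq} yields
\begin{align*}
\mathfrak q&\ge\omega^\top\Sigma_{II}\omega+\xi^\top E\xi-(E\xi+\Sigma_{JI}\omega)^\top(\Sigma_{JJ}+E)^{-1}(E\xi+\Sigma_{JI}\omega)\\
&=\min_{k\in\R^J}\bigg[\binom\omega k^{\!\top}\Sigma\binom\omega k+(\xi+k)^\top E(\xi+k)\bigg]\ge0 .
\end{align*}
If $\mathfrak q=0$, then $\omega=0$, the minimizing $k$ is $0$, and $E\xi=0$. Then $\zeta=z$ is real and $z^\top\Re(K_L^{-1})z=0$, so $z=0$. Thus all variables of the piece vanish, and~\eqref{eq:outer} follows. We may now define
\[
\mathcal I_L=\int G_L(w,z)\prod_{j\in L}\nu_{D_j,t_j}(\mathrm dz_j)\prod_{j\in J\setminus L}\ind_{\{z_j\ge t_j\}}\dd z_j\prod_{j\in I}\frac{\e^{-t_jw_j}\dd w_j}{2\pi i\,w_j}
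\]
and integrate in any order.

\underline{Step 2:} We have $\mathcal I_\varnothing=\Psi_C(t)$. Indeed, $\int_{\R^I}\varphi_\Sigma(x)\e^{w^\top x_I}\dd x_I=G_\varnothing(w,x_J)$, so Fourier inversion gives
\[
\varphi_\Sigma(x)=\int_{(1+i\R)^I}G_\varnothing(w,x_J)\,\e^{-w^\top x_I}\prod_{j\in I}\frac{\mathrm dw_j}{2\pi i}.
\]
Now integrate over $\{x\ge t\}$. Fubini's theorem applies by Step 1 and because $\Re w_j=1$.

\underline{Step 3:} We have $\mathcal I_{L\cup\{j\}}=\mathcal I_L$ for $j\in N\setminus L$. This is trivial if $D_j=0$. Otherwise, fix all variables except $z_j$. The matrices $K_L$ and $K_{L\cup\{j\}}$ differ only in the entry $(j,j)$. By~\eqref{eq:factor},
\[
G_{L\cup\{j\}}=a\,\varphi_q(z_j-b'),\qquad G_L=a\,\varphi_{q+D_j}(z_j-b'),
\]
where $a,b',q$ do not depend on $z_j$ and $\Re(q+D_j)>0$. So Lemma~\ref{lem:tripod}(b) applies.

\underline{Step 4:} By Steps 2 and 3, $\Psi_C(t)=\mathcal I_N$. By~\eqref{eq:factor},
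\[
G_N(w,z)=\e^{w^\top\Sigma_{II}w/2}\varphi_M(z_N-\Sigma_{NI}w)\,\varphi_K(z_P-b),
\]
with $b=b(w,z_N)$ as in the theorem. Applying Lemma~\ref{lem:inner} to the integral over $z_P$ gives~\eqref{eq:main}. The bound in that lemma and~\eqref{eq:outer} give the asserted absolute convergence.
\end{proof}

\subsection{Examples}\label{sec:examples}
\begin{example}[Positive diagonal]
Let all $D_j$ be positive. Write $D_P^{-1/2}\Sigma D_P^{-1/2}-\Id=\sum_{l=1}^m\kappa_le_le_l^\top$ with real orthonormal $e_l$ and non-zero $\kappa_l>-1$. Let $V$ have columns $\sqrt{\kappa_l}\,D_P^{1/2}e_l$. For real $y$ we have $h_0(y)=\sum_l(1+\min\{\kappa_l,0\})y_l^2$, so we may take $\Gamma_0=\R^m$. At $t=0$ we recover~\cite[Theorem 1.1]{Sch}, and for $m=1$ also~\cite[Theorem 1.5(i)]{KS}.
\end{example}

\begin{example}[Negative entries]
For real $D_j<0$, the substitution $r=D_j\xi$ gives
\[
\int f\dd\nu_{D_j,0}=\int_0^\infty f(x)\dd x-i\int_0^\infty\Phi\Big(-\frac r{\sqrt{-D_j}}\Big)\big(f(ir)-f(-ir)\big)\dd r .
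\]
If $D$ is real, $\Sigma-\diag D$ has rank $p$, and $N=\{1,\dots,p\}$, as in Example~\ref{ex:gap}, then $m=0$ and
\[
\alpha(C)=\int\varphi_M(z)\prod_{j>p}\Phi\bigg(\frac{(\Sigma_{PN}M^{-1}z)_j}{\sqrt{D_j}}\bigg)\,\nu_{D_1,0}(\mathrm dz_1)\cdots\nu_{D_p,0}(\mathrm dz_p).
\]
For the matrix~\eqref{eq:ortho} with $\lambda_1<0$ and $D_j=1/\lambda_j$, the integrand is $\varphi_{1/\lambda_0}(z)\prod_{j>1}\Phi(\varepsilon_1\varepsilon_j\sqrt{\lambda_j}\,z)$. This is~\cite[Theorem 1.5(ii)]{KS}.
\end{example}

\begin{example}[An infinite entry]
Let $I=\{1\}$ and $\Sigma_{JJ}=D_J=\Id$. Moving the contour to the imaginary axis, we get
\[
\alpha(C)=\int_{1+i\R}\e^{\Sigma_{11}w^2/2}\prod_{j>1}\Phi(\Sigma_{j1}w)\frac{\mathrm dw}{2\pi i\,w}
=\frac1{2^d}+\int_0^\infty\frac{\e^{-\Sigma_{11}r^2/2}}{\pi r}\Im\prod_{j>1}\Phi(i\Sigma_{j1}r)\dd r .
\]
This is the internal angle of a rectangular simplex in~\cite[Theorem 1.8(ii)]{KS}. The external angle corresponds to $D_1=0$.
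\end{example}

\section{Product formulas of least dimension}\label{sec:optimal}

\subsection{Existence}
Take $D$ with $p(D)=\rho(C)$ and split each measure~\eqref{eq:nu} into its three half-lines. Then~\eqref{eq:main} becomes a finite sum of integrals over sets that do not depend on $t$. Up to sign, the factor containing $t_j$ is one of the functions in the first column below. In it, $a$ is a constant and $b$ is a complex linear function of the $\rho(C)$ variables $(w,z,y)$. We drop the index $j$.
\[
\begin{array}{l|l||l|l}
\psi(t)&\text{annihilator}&\int\psi(t)\varphi_s(t)\dd t&\text{annihilator}\\ \hline
1&\partial&1&\partial\\
\e^{-tw}&\partial+w&\e^{sw^2/2}&2\partial-w^2\\
\ind_{\{t\le z\}}&(t-z)\partial&\Phi(z/\sqrt s)&2s^2\partial^2+(3s-z^2)\partial\\
\Phi(at+b)&\partial^2+a(at+b)\partial&\Phi(b/\sqrt{1+a^2s})&2(1+a^2s)^2\partial^2+a^2(3+3a^2s-b^2)\partial
\end{array}
\]
The coefficients in the second column are polynomials in $(w,z,y)$, which gives (P2) and (P3). The bound in Theorem~\ref{thm:formula} gives (P1). This proves existence in Theorem~\ref{thm:optimal}(i).

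For positive $s_j$, adding independent Gaussian variables to the $\eta_j$ shows that
\begin{equation}\label{eq:conv}
A_C(s)=\int_{\R^d}\Psi_C(t)\prod_{j=1}^d\varphi_{s_j}(t_j)\dd t .
\end{equation}
If all $s_j$ are small, the bound $c\,\e^{c\|t\|^2}$ allows us to insert~\eqref{eq:main} and integrate over $t$ first. The resulting factors are listed in the third column. Its last entry extends from real $a,b$ to complex ones with $|a|^2s<1$ by analyticity. Hence $A_C$ has a product formula of dimension $\rho(C)$ on some cube $(0,\varepsilon)^d$.

To reach $\rev(C)$ we use the classical parity reduction. If $\eta$ now has covariance matrix $\Sigma+\diag s$, then
\[
A_C(s)=2^{-d}\sum_{T\subseteq\{1,\dots,d\}}\E\prod_{j\in T}\operatorname{sgn}\eta_j .
\]
The subvectors belonging to different components of $T$ are independent and symmetric. So the term vanishes unless $T$ is even. For even $T$, it is a linear combination of the functions $A_{C_{T'}}(s_{T'})$ with $T'\subseteq T$. By Lemma~\ref{lem:mono}, $\rho(C_{T'})\le\rev(C)$. This proves existence in Theorem~\ref{thm:optimal}(ii).

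\subsection{Eliminating the integration variables}
For the lower bounds we construct a differential operator that annihilates the integrand for all $y$ at once. Eliminating integration variables in this way is the idea behind the holonomic approach to identities~\cite{Zei}. Here we also need to control the symbol of the operator.

Let $n$ be as in (P2), and let $\mathbf P$ be the projective space of non-zero polynomials of degree at most $n$ in two variables. For a coefficient vector $c_j=(c_{jkl})_{k+l\le n}$ write
\[
B_j(c)=\sum_{k+l\le n}c_{jkl}\,x_j^k\partial_j^{\,l},\qquad b_j(c;x_j,\xi_j)=\sum_{k+l\le n}c_{jkl}\,x_j^k\xi_j^l .
\]
For a non-empty set $T$ of indices, let $\cW_T$ consist of the operators in the variables $x_j$, $j\in T$, and put $\partial_T=\prod_{j\in T}\partial_j$.

\begin{proposition}\label{prop:elim}
Suppose that $f$ has a product formula of dimension $p$ on $\Omega$. Fix $T$ and $\theta\in\{0,1\}$. There is an algebraic set $Z_0\subseteq\mathbf P^T$ of dimension at most $p$ with the following property. If $(x^0,\xi^0)\in\CC^T\times\CC^T$ and
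\begin{equation}\label{eq:avoid}
\text{no }c\in Z_0\text{ satisfies }b_j(c;x_j^0,\xi_j^0)=0\text{ for all }j\in T,
\end{equation}
then some $Q\in\cW_T$ satisfies $Q\partial_Tf=0$ on $\Omega$ and $(\sym_\theta Q)(x^0,\xi^0)\ne0$.
\end{proposition}
\begin{proof}
\underline{Step 1:} We construct $Z_0$. Let $Z=\{(c_j(y))_{j\in T}:y\in Y\}$. Let $R$ be the polynomial ring in the $c_{jkl}$, $j\in T$, with one degree for each group $c_j$. Let $\mathfrak a$ be the ideal generated by the multihomogeneous polynomials that vanish on $Z$. A subscript $r$ will denote the part of multidegree $(r,\dots,r)$. The space $R_r/\mathfrak a_r$ consists of restrictions to $Z$ of polynomials of degree $r|T|$. By (P3), its dimension is $O(r^p)$.

Give $c_{jkl}$ the weight $n-\theta k-l$. The parts of highest weight of the multihomogeneous elements of $\mathfrak a$ span a multihomogeneous ideal $\mathfrak b$, and $\dim\mathfrak b_r=\dim\mathfrak a_r$. Let $Z_0\subseteq\mathbf P^T$ be the zero set of $\mathfrak b$. In the Segre embedding, its Hilbert function is at most $\dim R_r/\mathfrak b_r=O(r^p)$. Hence $\dim Z_0\le p$.

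\underline{Step 2:} Assume~\eqref{eq:avoid}. Let $R_{r,j}$ be the part of $R$ that has degree $r-1$ in $c_j$ and degree $r$ in the other groups. By the multiprojective Nullstellensatz, for large $r$,
\begin{equation}\label{eq:null}
R_r=\mathfrak b_r+\sum_{j\in T}R_{r,j}\,b_j(\,\cdot\,;x_j^0,\xi_j^0).
\end{equation}
Fix such an $r$. Regard $B_j$ as an element of $R\otimes\cW_T$ and define the left $\cW_T$-modules
\[
\mathcal K=\mathfrak a_r\otimes\cW_T+\sum_{j\in T}(R_{r,j}\otimes\cW_T)B_j,\qquad\mathcal M=(R_r\otimes\cW_T)/\mathcal K .
\]
Filter the free module $R_r\otimes\cW_T$ by the sum of the weight and the degree in $\cW_T$. This induces a good filtration on $\mathcal M$. For every term of $B_j$ this sum equals $n$, so the leading form of $B_j$ is the whole polynomial $b_j$. Consequently, the graded module of $\mathcal M$ is a quotient of
\[
(R_r\otimes\CC[x,\xi])\Big/\Big(\mathfrak b_r\otimes\CC[x,\xi]+\sum_{j\in T}(R_{r,j}\otimes\CC[x,\xi])\,b_j\Big).
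\]
By~\eqref{eq:null}, its fibre at $(x^0,\xi^0)$ is zero. Nakayama's lemma gives $(x^0,\xi^0)\notin\Ch(\mathcal M)$.

\underline{Step 3:} Let $m_1,\dots,m_e$ be the monomials in $R_r$, and let $g\in\mathcal M^e$ be the class of $(m_1\otimes\partial_T,\dots,m_e\otimes\partial_T)$. By Section~\ref{sec:weyl}, $\Ch(\cW_Tg)\subseteq\Ch(\mathcal M)$. So there is $Q$ with $Qg=0$ and $(\sym_\theta Q)(x^0,\xi^0)\ne0$. Thus $m_i\otimes Q\partial_T\in\mathcal K$ for all $i$.

Evaluate at $c\in Z$. All $c_j$ are non-zero, so $m_i(c)\ne0$ for some $i$. Therefore $Q\partial_T\in\sum_{j\in T}\cW_TB_j(c)$. Hence $Q\partial_T$ annihilates the distribution $\prod_{j=1}^d\psi_j(x_j,y)$ for every $y$. Pairing with a test function and using (P1) and Fubini's theorem, we get $Q\partial_Tf=0$.
\end{proof}

The altitudes enter when we look for a point satisfying~\eqref{eq:avoid}. Extend $\langle\cdot,\cdot\rangle$ bilinearly to $\CC^d$.

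\begin{lemma}\label{lem:geom}
Let $Z_0\subseteq\mathbf P^d$ be an algebraic set of dimension at most $p<\rho(C)$. Let $\pi$ be one of the maps $(a,b)\mapsto(a,-b)$ and $(a,b)\mapsto(-a/b,b^2)$. Let $O\subseteq\CC^d$ be a non-empty Zariski open set on which no $\langle v_j,\cdot\rangle$ vanishes. Then, for some $\zeta\in O$, the point with coordinates
\[
(x_j^0,\xi_j^0)=\pi(\langle n_j,\zeta\rangle,\langle v_j,\zeta\rangle),\qquad j=1,\dots,d,
\]
satisfies~\eqref{eq:avoid}.
\end{lemma}
\begin{proof}
Suppose not. Then the algebraic set of pairs $(c,\zeta)\in Z_0\times O$ solving all $d$ equations projects onto $O$, so its dimension is at least $d$. Hence its fibre over some $c\in Z_0$ has an irreducible component $X\subseteq O$ of dimension at least $d-p$. Let $X'$ be the tangent space of $X$ at a smooth point.

Fix $j$. Since $\pi$ is dominant and $c_j\ne0$, the rational function $b_j(c;\pi(\cdot))$ on $\CC^2$ is not zero. The linear map $\zeta\mapsto(\langle n_j,\zeta\rangle,\langle v_j,\zeta\rangle)$ sends $X$ into the zero set of this function, which has no interior. So the map is not surjective on $X'$. This means that $\langle u_j(D_j),\cdot\rangle$ vanishes on $X'$ for some $D_j\in\CC\cup\{\infty\}$. Doing this for every $j$, we obtain $p(D)\le d-\dim X'\le p$, a contradiction.
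\end{proof}

\subsection{The lower bound for translates}
Suppose that $\Psi_C$ has a product formula of dimension $p<\rho(C)$ on some box. Apply Proposition~\ref{prop:elim} with $T=\{1,\dots,d\}$ and $\theta=1$, and Lemma~\ref{lem:geom} with $\pi(a,b)=(a,-b)$. If $t_j=\langle n_j,\zeta\rangle$ for all $j$, then $(\Sigma^{-1}t)_j=\langle v_j,\zeta\rangle$. So we obtain $Q$ such that $Q\partial_T\Psi_C=0$ on the box and the polynomial $(\sym_1Q)(t,-\Sigma^{-1}t)$ is not zero.

However, $\partial_T\Psi_C=(-1)^d\varphi_\Sigma$. The quotient $Q\varphi_\Sigma/\varphi_\Sigma$ is a polynomial whose homogeneous part of degree $\deg Q$ is $(\sym_1Q)(t,-\Sigma^{-1}t)$. It cannot vanish on a box. This contradiction completes the proof of Theorem~\ref{thm:optimal}(i).\qed

\subsection{The lower bound for solid angles}
For $A_C$ we use the singularity of its analytic continuation along $\det(\Sigma+\diag s)=0$. For $\kappa\in(\CC\setminus\{0\})^d$ put $s_j(\kappa)=-(\Sigma\kappa)_j/\kappa_j$, so that $(\Sigma+\diag s(\kappa))\kappa=0$.

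\begin{lemma}\label{lem:sing}
Suppose that $\{1,\dots,d\}$ is even. There is a non-empty Zariski open set $O'\subseteq(\CC\setminus\{0\})^d$ such that, whenever $Q\in\cW$ and $Q\partial_1\cdots\partial_dA_C=0$ on a box,
\[
(\sym_0Q)\big(s(\kappa),(\kappa_1^2,\dots,\kappa_d^2)\big)=0\qquad\text{for all }\kappa\in O'.
\]
\end{lemma}
\begin{proof}
Let $\Sigma_1(s),\dots,\Sigma_e(s)$ be the diagonal blocks of $\Sigma+\diag s$ that belong to the components of the graph. Denote their sizes by $d_1,\dots,d_e$ and their determinants by $\delta_1,\dots,\delta_e$. All $d_l$ are even.

\underline{Step 1:} For generic $\kappa$, each $\Sigma_l(s(\kappa))$ has corank one. Indeed, multiply its $j$-th row and column by $\kappa_j$ for every $j$. The resulting matrix has zero row sums and off-diagonal entries $\Sigma_{ij}\kappa_i\kappa_j$. By the matrix-tree theorem, its principal minors of size $d_l-1$ equal, up to sign,
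\[
\tau_l(\kappa)=\sum_{\mathcal T}\prod_{\{i,j\}\in\mathcal T}\Sigma_{ij}\kappa_i\kappa_j,
\]
where $\mathcal T$ runs over the spanning trees of the component.

Such a polynomial is non-zero for every connected graph, by induction on the number of vertices. To see this, remove a vertex $j$ so that the graph stays connected. The part of the polynomial that is linear in $\kappa_j$ is then $\kappa_j\sum_{i\ne j}\Sigma_{ij}\kappa_i$ times the polynomial of the smaller graph. We take $O'=\{\kappa\in(\CC\setminus\{0\})^d:\tau_1(\kappa)\cdots\tau_e(\kappa)\ne0\}$.

\underline{Step 2:} The density $\varphi_{\Sigma+\diag s}(x)$ satisfies the heat equations $\partial_{s_j}\varphi=\frac12\partial_{x_j}^2\varphi$, as in Plackett's method~\cite{Pla}. Integrating over the orthant gives
\[
\partial_1\cdots\partial_dA_C(s)=(-2)^{-d}\,(\partial_{x_1}\cdots\partial_{x_d}\varphi_{\Sigma+\diag s})(0).
\]
For a symmetric matrix $X$, let $\haf X$ be the sum of $\prod X_{ij}$ over all perfect matchings of the indices. The coefficient of $x_1\cdots x_d$ in $\e^{-x^\top Xx/2}$ is $(-1)^{d/2}\haf X$. Writing $\adj$ for the adjugate, we conclude that
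\begin{equation}\label{eq:haf}
\partial_1\cdots\partial_dA_C=H\prod_{l=1}^e\delta_l^{-a_l},\qquad a_l=\frac{d_l+1}2,\qquad H(s)=c\prod_{l=1}^e\haf\adj\Sigma_l(s),
\end{equation}
with a constant $c\ne0$.

Fix $\kappa\in O'$ and put $s^0=s(\kappa)$. By Step 1, $\adj\Sigma_l(s^0)=(c_l\kappa_i\kappa_j)_{i,j}$ with $c_l\ne0$. Its hafnian is $c_l^{d_l/2}(d_l-1)!!\prod_j\kappa_j$, so $H(s^0)\ne0$. Moreover, at $s^0$,
\begin{equation}\label{eq:conormal}
\mathrm d\delta_l=c_l\sum_j\kappa_j^2\dd s_j .
\end{equation}
In both expressions, $j$ runs over the $l$-th component.

\underline{Step 3:} Applying $Q$ to the right-hand side of~\eqref{eq:haf} gives a rational function times $\prod_l\delta_l^{-a_l}$. This rational function vanishes on a box, hence identically. So $Q$ annihilates every branch of $H\prod_l\delta_l^{-a_l}$ near $s^0$.

By~\eqref{eq:conormal}, there are holomorphic coordinates $r_1,\dots,r_d$ centered at $s^0$ with $r_l=\delta_l$ for $l\le e$. Write $Q=\sum_{|\gamma|\le k}q_\gamma(r)\partial_r^\gamma$, where $k$ is the order of $Q$. The function $\prod_lr_l^{a_l}\cdot Q\big(H\prod_lr_l^{-a_l}\big)$ is a Laurent series in $r$. Its part of total degree $-k$ is
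\[
(-1)^kH(s^0)\sum_{\substack{|\gamma|=k\\ \gamma_l=0\text{ for }l>e}}q_\gamma(0)\prod_{l=1}^ea_l(a_l+1)\cdots(a_l+\gamma_l-1)\,r_l^{-\gamma_l}.
\]
Since the series is zero, all $q_\gamma(0)$ in this sum vanish. Hence the principal symbol of $Q$ at $s^0$ vanishes on the span of $\mathrm d\delta_1,\dots,\mathrm d\delta_e$. By~\eqref{eq:conormal}, this span contains $\sum_{j=1}^d\kappa_j^2\dd s_j$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:optimal}(ii)]
Suppose that $A_C$ has a product formula of dimension $p$ on a box, and that $p<\rho(C_T)$ for some even set $T$. Let $O'$ be the set given by Lemma~\ref{lem:sing} for $C_T$. For $\zeta=\sum_{j\in T}\kappa_jn_j$, the pair $(\langle n_j,\zeta\rangle,\langle v_j,\zeta\rangle)$ formed for the cone $C_T$ equals $((\Sigma_{TT}\kappa)_j,\kappa_j)$.

Apply Proposition~\ref{prop:elim} with $\theta=0$, and Lemma~\ref{lem:geom} to $C_T$ with $\pi(a,b)=(-a/b,b^2)$. We obtain $\kappa\in O'$ and $Q\in\cW_T$ such that $Q\partial_TA_C=0$ on the box and
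\begin{equation}\label{eq:last}
(\sym_0Q)\big(s(\kappa),(\kappa_j^2)_{j\in T}\big)\ne0 .
\end{equation}
Since $A_C$ is real analytic on the convex set $\mathcal D$, the equation $Q\partial_TA_C=0$ holds on all of $\mathcal D\supseteq(0,\infty)^d$.

Now let $s_j\to\infty$ for all $j\notin T$. By~\eqref{eq:conv}, $A_C(s)$ converges boundedly to $2^{|T|-d}A_{C_T}(s_T)$. The operator $Q\partial_T$ involves only the variables $s_T$, so we may pass to the limit in the sense of distributions. Thus $Q\partial_TA_{C_T}=0$ on $(0,\infty)^T$. By Lemma~\ref{lem:sing}, this contradicts~\eqref{eq:last}.
\end{proof}

\end{document}
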